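\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
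\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Rc}{\overline{\operatorname{Rc}}}

\begin{document}
\title[Necessity of the substatic condition]{Necessity of the substatic condition for Alexandroff's theorem and the Heintze-Karcher inequality in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constant mean curvature; Heintze-Karcher inequality; Substatic manifold; Gluing; Warped product manifold.}

\begin{abstract}
Brendle proved Alexandroff's theorem and the Heintze-Karcher inequality in rotationally symmetric manifolds with increasing warping function, provided that the manifold is substatic. We prove in every dimension that this condition is necessary for each of the two results. Wherever it fails, there are embedded constant mean curvature tori for every large value of the mean curvature, as well as closed embedded constant mean curvature hypersurfaces of every large genus. This happens in certain Cartan-Hadamard manifolds and arbitrarily close to the Schwarzschild space. The key tool is a gluing construction which is uniform in the sizes of the necks.
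\end{abstract}

\maketitle

\section{Introduction}

This paper determines the rotationally symmetric spaces in which two classical and closely related results are true. The first one is Alexandroff's theorem \cite{Alexandroff}, according to which a closed, connected and embedded hypersurface of $\bbR^{n+1}$ with constant mean curvature (CMC) is a round sphere. The second one is the Heintze-Karcher inequality (HK), from which Ros \cite{Ros} deduced the first. Brendle \cite{Brendle} carried both of them over to warped products. Let $n\geq 2$ and
\[
\bar M^{n+1}=[0,\bar r)\times\bbS^{n},\qquad \bar g=dr^{2}+\vt^{2}(r)\sigma,\qquad V=\vt'(r),
\]
where $\sigma$ is the round metric and $\vt$ is smooth. We assume that $\bar M$ has either a horizon or a regular centre at $r=0$, and that the slices expand:
\begin{align}
\label{H1}\tag{H1}&\vt(0)>0,\ \vt'(0)=0,\ \vt''(0)>0,\quad\text{or}\quad \vt(r)=r\varphi(r^{2}),\ \varphi\in C^{\infty},\ \varphi(0)=1,\\
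\label{H2}\tag{H2}&\vt'(r)>0\quad\text{for }r\in(0,\bar r).
\end{align}
The only curvature assumption in Brendle's theorem concerns the scalar curvature $R=R(r)$ of $\bar g$:
\begin{equation}\label{H3}\tag{H3}
R=-2n\frac{\vt''}{\vt}+n(n-1)\frac{1-\vt'^{2}}{\vt^{2}}\quad\text{is non-increasing on }(0,\bar r).
\end{equation}
Due to the identity
\[
\bar\De V\,\bar g-\bar\n^{2}V+V\,\Rc=-\frac{\vt^{3}R'}{2n}\,\sigma,
\]
see \cite[Prop.~2.1]{Brendle}, this says that $(\bar M,\bar g,V)$ is \emph{substatic}. Equivalently, the spacetime metric $-V^{2}dt^{2}+\bar g$ satisfies the null energy condition \cite{WangWangZhang}. Under \eqref{H1}-\eqref{H3}, closed embedded CMC hypersurfaces are totally umbilic \cite[Thm.~1.1, Thm.~1.4]{Brendle}. Moreover
\begin{equation}\label{HK}
\int_{\del\Om}\frac{nV}{H}\geq (n+1)\int_{\Om}V
\end{equation}
for every relatively compact domain $\Om$ in $\{r>0\}$ with smooth, connected and strictly mean convex boundary, see \cite[Thm.~3.5, Sec.~6]{Brendle} and \cite{LiXia}. Here $H$ is the trace of the second fundamental form.

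The substatic condition underlies the subsequent development of the subject. It enters the Reilly type formula of Li and Xia \cite{LiXia}, the stability theorems of Scheuer and Xia \cite{ScheuerXia}, the compactness theorem of Maggi and Santilli \cite{MaggiSantilli} and, in a weighted form, the recent work of Bai and Xia \cite{BaiXia}. This raises the question whether it belongs to the problem or merely to the method. There are reasons to suspect the latter. Montiel's classification of star-shaped CMC hypersurfaces \cite{Montiel} requires a different curvature assumption, which allows $R$ to increase. Also, \eqref{H2} rules out closed geodesics and closed minimal submanifolds in $\{r>0\}$, around which one could construct CMC tubes as in \cite{MazzeoPacardTubes}. Brendle observed that non-umbilic CMC spheres arise from the work of Pacard and Xu \cite{PacardXu} if $R$ has a strict local extremum at which the Ricci tensor has two distinct eigenvalues, see \cite[Thm.~1.5]{Brendle}. This gives no information if $R$ is increasing, and in no case does it produce hypersurfaces other than spheres.

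Our main result answers the question. It shows that Brendle's condition is exactly the right one, even if one only asks for a bound on the topology.

\begin{thm}[Characterisation of the Alexandroff property]\label{main:equiv}
Let $n\geq 2$ and let $(\bar M,\bar g)$ satisfy \eqref{H1} and \eqref{H2}. Then the following statements are equivalent, where all hypersurfaces are closed, connected and embedded in the interior of $\bar M$.
\begin{enumerate}[\rm(i)]
\item $(\bar M,\bar g,V)$ is substatic, i.e.\ \eqref{H3} holds.
\item The inequality \eqref{HK} holds for all domains as above.
\item Every CMC hypersurface is totally umbilic.
\item Every CMC hypersurface is diffeomorphic to $\bbS^{n}$.
\item The first Betti numbers of the CMC hypersurfaces are bounded.
\end{enumerate}
\end{thm}

The new implications follow from an existence theorem which is local in $r$. We say that a hypersurface has \emph{genus} $\gamma$ if it is diffeomorphic to the connected sum of $\gamma$ copies of $\bbS^{1}\times\bbS^{n-1}$.

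\begin{thm}[CMC hypersurfaces where the substatic condition fails]\label{main:exist}
Let $n\geq 2$, let $\vt$ be smooth and positive on an open interval $I$, and equip $I\times\bbS^{n}$ with the metric $\bar g=dr^{2}+\vt^{2}\sigma$. Suppose that $\vt'>0$ and $R'>0$ on $J=[r_{-},r_{+}]\subset I$, where $r_{-}<r_{+}$. Then there exist constants $0<a_{1}<a_{2}$, $H_{0}$ and $C$, such that for every $H\geq H_{0}$ and every integer
\[
\gamma\in\{1\}\cup[a_{1}H,a_{2}H]
\]
there is a smooth, closed, connected and embedded hypersurface $M$ of genus $\gamma$ with constant mean curvature $H$. It bounds a domain, which lies within distance $C/H$ of a great circle in a slice $\{r=r_{0}\}$ with $r_{0}\in J$. Its traceless second fundamental form satisfies $H^{-1}\max_{M}\abs{\mathring A}\to\infty$ as $H\to\infty$.
\end{thm}

\begin{rem}
Here are three families of examples.
\begin{enumerate}[(a)]
\item For the Reissner-Nordstr\"om metrics
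\[
\vt'^{2}=1-2m\vt^{1-n}+Q\vt^{2-2n},\qquad m>0,\quad Q<m^{2},
\]
we have $R=n(n-1)Q\vt^{-2n}$. Hence Alexandroff's theorem holds outside the horizon if and only if $Q\geq 0$, and the Schwarzschild space is the borderline case. For $Q<0$, the case of a negative tidal charge \cite{Dadhich}, the function $R$ has no critical point outside the horizon.
\item The function $\vt=r+r^{3}$ defines a Cartan-Hadamard metric on $\bbR^{n+1}$. Its radial and tangential sectional curvatures are $-6/(1+r^{2})$ and $-(6+9r^{2})/(1+r^{2})^{2}$, and both have positive derivative for $r>0$. So this space contains embedded CMC hypersurfaces of genus one and of every large genus.
\item The same conclusion holds after \emph{every} non-trivial perturbation of the warping function of the Euclidean, hyperbolic or Schwarzschild space which has compact support in $(0,\bar r)$ and preserves \eqref{H2}. Indeed, \eqref{H3} would force $R$ to remain constant, and then $\vt$ would be unchanged by uniqueness for ordinary differential equations.
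\end{enumerate}
\end{rem}

The hypersurfaces in Theorem~\ref{main:exist} consist of many small spheres joined by catenoidal necks. For $\gamma=1$ they form a \emph{necklace} around the great circle. For large $\gamma$ they form a \emph{ladder}, consisting of two parallel necklaces joined by much smaller necks. Each sphere is pushed in the direction of $\bar\n R$ and is pulled towards smaller $r$ by its necks. These forces can balance precisely if $R'>0$.

This mechanism is not new. Gluing of spheres goes back to Kapouleas \cite{Kapouleas}, the force on a small sphere was found by Ye \cite{Ye}, and Butscher and Mazzeo \cite{ButscherMazzeo} first balanced it against the necks, along the axis of an axially symmetric metric. The closest earlier result is Butscher's gluing theorem \cite{Butscher} for networks of curves in three-manifolds, which is conditional on the existence of a non-degenerate balanced network. Great circles solve his balancing equation, but they come in families and therefore are degenerate, and the rungs of a ladder are not covered by such networks. Necklaces with prescribed non-constant mean curvature in $\bbR^{3}$ were constructed by Caldiroli and Musso \cite{CaldiroliMusso}. We use weighted spaces in the manner of Mazzeo and Pacard \cite{MazzeoPacard} and the flux argument of Korevaar, Kusner and Solomon \cite{KKS}, but we do not rely on any gluing theorem. Two observations keep the proof short. Firstly, if the necks are allowed to slide, then the equation can be solved up to a finite dimensional error uniformly in all neck sizes, without matching of asymptotics. Secondly, a suitable conformal Killing field detects this error with the required precision, although we only know the shape of the spheres up to $o(1)$.

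\begin{rem}
Both sides of \eqref{HK} agree for the hypersurfaces in Theorem~\ref{main:exist}. Hence \eqref{H3} is also necessary for any estimate of $\mathring A$ which vanishes with the deficit in HK, such as the one in \cite{ScheuerXia}. We only treat the round fibre, we do not obtain every genus $\gamma\geq 2$, and we make no claim about Serrin's problem.
\end{rem}

\section{Preliminaries}\label{Prelim}

We write $\ip{\cdot}{\cdot}$ and $D$ for the Euclidean inner product and derivative. For a Euclidean hypersurface with outward normal $\nu$, the Jacobi operator is $L=\De+\abs{A}^{2}$, and the unit sphere has $H=n$. Throughout, $\vt$ and $J$ are as in Theorem~\ref{main:exist}. Constants $C$ may change from line to line and depend only on $n$, $\vt$ and $J$.

For $r_{0}\in J$ we introduce coordinates $x\in\bbR^{n+1}$ by letting $x/\abs{x}$ be the point in $\bbS^{n}$ and $\log\abs{x}=\int_{r_{0}}^{r}\vt^{-1}$. Then
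\[
\bar g=\vt(r_{0})^{2}e^{2\phi}\abs{dx}^{2},\qquad e^{\phi}=\frac{\vt(r)}{\vt(r_{0})\abs{x}},
\]
and the position vector field is $X=\vt\del_{r}$, which satisfies $\bar\n X=V\operatorname{id}$. The radial function $\phi$ is defined on a fixed neighbourhood of the unit sphere and depends smoothly on $r_{0}$. On the unit sphere we have
\begin{equation}\label{phi}
\phi=0,\qquad D\phi(x)=(\vt'(r_{0})-1)x.
\end{equation}

\begin{lemma}\label{Killing}
For every unit vector $c$ there is a vector $b$ with $\abs{b}\leq C$, such that
\[
Y(x)=c+(1-\vt'(r_{0}))(x-c)+2\ip{b}{x-c}(x-c)-\abs{x-c}^{2}b
\]
satisfies $L_{Y}\bar g=2U\bar g$, where
\[
U(c)=0,\qquad DU(c)=0,\qquad \operatorname{tr}D^{2}U(c)=-\frac{\vt(r_{0})^{3}R'(r_{0})}{2n}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=1-\vt'(r_{0})$. For every $b$ the field $Y$ is conformal, with
\[
U=\kappa+2\ip{b}{x-c}+\ip{Y}{D\phi}.
\]
Thus $U(c)=0$ by \eqref{phi}, and $DU(c)=0$ if $2b=-\kappa D\phi(c)-D^{2}\phi(c)c$. The variation of the scalar curvature under a conformal deformation gives
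\[
Y(R)=-2UR-2n\bar\De U.
\]
At $c$ we have $Y=\vt(r_{0})\del_{r}$ and $\bar\De U=\vt(r_{0})^{-2}\operatorname{tr}D^{2}U$, which proves the claim.
\end{proof}

\subsection*{Delaunay necks}
For $0<\ep\leq 1/8$ and $\ep\leq\om\leq 1/2$ we define
\[
\zeta(\om)=\om+(1-\ep)\Big(\frac{\ep}{\om}\Big)^{n-1},\qquad h_{\ep}(\om)=\int_{\ep}^{\om}\frac{\zeta}{\sqrt{1-\zeta^{2}}},\qquad h_{0}(\om)=1-\sqrt{1-\om^{2}},
\]
and
\[
\cD_{\ep}=\{(\pm h_{\ep}(\om),\om\theta)\colon \ep\leq\om\leq\tfrac12,\ \theta\in\bbS^{n-1}\}\subset\bbR\times\bbR^{n}.
\]
Here $\zeta$ is the radial component of the normal, so the mean curvature is $\om^{1-n}\del_{\om}(\om^{n-1}\zeta)=n$. Thus $\cD_{\ep}$ is a piece of a Delaunay hypersurface. We call $\{\om=\ep\}$ its \emph{waist}.

\begin{lemma}\label{neck}
The hypersurfaces $\cD_{\ep}$ form a smooth family with the following properties.
\begin{enumerate}[\rm(a)]
\item $h_{\ep}(\om)\geq 2^{-n}(\ep+\om^{2})$ for $\om\geq 2\ep$.
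\item $\abs{h_{\ep}-h_{0}}\leq C\ep(1+\log(\om/\ep))$, and $h_{\ep}-h_{0}=O(\ep\abs{\log\ep})$ in every $C^{m}([\frac14,\frac12])$.
\item $\om^{m+1}\abs{\n^{m}A}\leq C_{m}$ for all $m\geq 0$.
\item As $\ep\to 0$, $\ep^{-1}\cD_{\ep}$ converges locally smoothly to the catenoid with waist radius $1$. If $d\to 0$ and $\ep/d\to 0$, then each half of $d^{-1}\cD_{\ep}$ converges locally smoothly to $\{0\}\times(\bbR^{n}\setminus\{0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
1-\zeta\geq 1-\om-(1-\ep)\frac{\ep}{\om}=\Big(1-\frac{\ep}{\om}\Big)(1-\ep-\om)\geq\frac14\Big(1-\frac{\ep}{\om}\Big).
\]
Hence $h_{\ep}(2\ep)\leq C\ep$. For $\om\geq 2\ep$ we get $\zeta\leq 7/8$ and thus $0\leq h_{\ep}'-h_{0}'\leq C\ep/\om$. This gives (b), and (a) follows by integrating $h_{\ep}'\geq\zeta$. Write $\zeta=\cos\alpha$ and parametrise the profile curve by $t$, where $\om\,dt$ is the arclength element. Then
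\[
\dot\om=\om\sin\alpha,\qquad \dot\alpha=(n-1)\cos\alpha-n\om,\qquad (\om,\alpha)(0)=(\ep,0),
\]
and the principal curvatures are $\cos\alpha/\om$ and $-\dot\alpha/\om$. This proves smoothness across the waist, smooth dependence on $\ep$, (c), and the first part of (d). The second part follows from (b) and (c).
\end{proof}

\begin{lemma}\label{catenoid}
Let $u$ solve $Lu=0$ on the catenoid with waist radius $1$, and suppose $\abs{u}\leq C\om^{7/4}$. Assume that $u$ is even under reflection in the hyperplane of the waist, and that its restriction to the waist is orthogonal to the spherical harmonics of degree $0$ and $1$. Then $u=0$.
\end{lemma}

\begin{proof}
Let $s$ be the arclength of the profile, measured from the waist, and let a prime denote $d/ds$. The radial component of the normal is $\zeta=\om^{1-n}$, and $\om'^{2}=1-\zeta^{2}$. Let $\zeta(s)y(s)$ be the coefficient of a spherical harmonic of degree $\ell$ in the expansion of $u$. Since
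\[
L=\om^{1-n}\del_{s}\om^{n-1}\del_{s}+\om^{-2}\De_{\bbS^{n-1}}+\abs{A}^{2}
\]
annihilates the translational Jacobi fields $\zeta\theta_{i}$, we obtain
\[
(\om^{1-n}y')'=\Lambda\om^{-n-1}y,\qquad y'(0)=0,\qquad \Lambda=\ell(\ell+n-2)-(n-1).
\]
If $y(0)=0$, then $y=0$. This settles the case $\ell\leq 1$.

Suppose $\ell\geq 2$ and, without loss of generality, $y(0)>0$. Then $\Lambda\geq n+1$, so $y$ is positive and increasing for $s>0$. The function $q=\om y'/y\geq 0$ satisfies
\[
\om q'=n\om'q+\Lambda-q^{2}\geq (n+1-q)(q+1)-n(1-\om')q.
\]
As $\om'\to 1$, for large $s$ we have $\om q'\geq 1/16$ whenever $q\leq n+7/8$. Since $\int^{\infty}\om^{-1}ds=\infty$, eventually $q\geq n+7/8$. It follows that $\zeta y$ grows at least like $\om^{15/8}$, a contradiction.
\end{proof}

\section{Necklaces and ladders with almost constant mean curvature}\label{gluing}

\subsection*{The model hypersurfaces}
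We treat the necklace ($k=1$) and the ladder ($k=2$) simultaneously. Let $N$ be a large integer and $\beta=\pi/N$. Write $x=(x_{1},x_{2},x_{3},x'')$ with $x''\in\bbR^{n-2}$. Let $G\subset O(n+1)$ be the finite group generated by the rotation through $2\beta$ in the $(x_{1},x_{2})$-plane and by the three sign changes of $x_{2}$, $x_{3}$ and $x''$. It acts by isometries of $\bar g$. Put
\[
P_{\pm}=-\sin\beta\,e_{1}\pm\cos\beta\,e_{2},\qquad P_{0}=-e_{3},
\]
and
\[
\begin{aligned}
\cP&=\{P_{+},P_{-}\},&\quad \cI&=\{1\}&\quad&\text{if }k=1,\\
\cP&=\{P_{+},P_{-},P_{0}\},&\quad \cI&=\{1,3\}&\quad&\text{if }k=2.
\end{aligned}
\]
The chamber
\[
\cC=\{x\colon\ip{x}{P}<0\text{ for all }P\in\cP\}
\]
has $kN$ disjoint images under $G$, whose closures cover $\bbR^{n+1}$. The reflections in its walls belong to $G$. The stabiliser $G_{0}$ of $\cC$ does not depend on $N$, and its space of fixed vectors is spanned by the $e_{i}$ with $i\in\cI$.

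Let $c$ be the unit vector in the direction of $e_{1}+(k-1)\sin\beta\,e_{3}$. Then
\begin{equation}\label{centre}
\ip{c}{P}=-\rho\quad\text{for all }P\in\cP,\qquad \rho=\frac{\sin\beta}{\sqrt{1+(k-1)\sin^{2}\beta}},
\end{equation}
and $N\rho\to\pi$ as $N\to\infty$. From now on we use the coordinates $z=(x-c)/\rho$ and the metric
\[
\hat g=(\rho\,\vt(r_{0}))^{-2}\bar g=e^{2\hat\phi}\abs{dz}^{2},\qquad \hat\phi(z)=\phi(c+\rho z).
\]
The group $G$ acts on $z$ by Euclidean isometries, and $G_{0}$ acts linearly. The walls of $\cC$ lie in the hyperplanes $\{\ip{z}{P}=1\}$ and touch the unit sphere at the points $P\in\cP$.

Fix a smooth function $\psi\colon\bbR\to[0,1]$ with $\psi=1$ on $(-\infty,\frac14]$ and $\psi=0$ on $[\frac13,\infty)$. Choose small numbers $\ep_{1},\dots,\ep_{k}>0$, and put $\ep_{P_{\pm}}=\ep_{1}$ and $\ep_{P_{0}}=\ep_{2}$. The spherical caps
\[
\{(1-h_{0}(\om))P+\om\theta\colon 0\leq\om\leq\tfrac12,\ \theta\perp P,\ \abs{\theta}=1\},\qquad P\in\cP,
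\]
are pairwise disjoint. We replace each of them by the \emph{neck}
\[
\big\{\big(1-h_{0}(\om)-\psi(\om)(h_{\ep_{P}}(\om)-h_{0}(\om))\big)P+\om\theta\colon \ep_{P}\leq\om\leq\tfrac12\big\}.
\]
This turns the unit sphere into a hypersurface $S_{0}\subset\bar\cC$, whose boundary consists of one waist in each wall. The union $S=G\cdot S_{0}$ is a smooth, closed and connected hypersurface. It bounds a union of balls and $1$-handles, which are arranged along a cycle if $k=1$, and along the edges of a prism with $2N$ vertices and $3N$ edges if $k=2$. Hence $S$ has genus $1$ or $N+1$, respectively.

We extend $\om$ by $1/2$ to the rest of $S_{0}$, and then $G$-invariantly to $S$. The Euclidean mean curvature $H_{S}$ equals $n$ outside of $\{\frac14\leq\om\leq\frac13\}$. By Lemma~\ref{neck}(b), in every $C^{m}$-norm we have
\begin{equation}\label{error}
H_{S}-n=O(\ep\abs{\log\ep}),\qquad \ep=\max_{i}\ep_{i}.
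\end{equation}

For $p\in S$, let $B_{p}$ be the geodesic ball of a fixed small radius around $p$, with respect to the induced Euclidean metric multiplied by $\om(p)^{-2}$. By Lemma~\ref{neck}(c), these balls have uniformly bounded geometry, and $\om$ is comparable to $\om(p)$ on $B_{p}$. Taking H\"older norms in the rescaled metric, we put
\[
\|w\|_{m,\tau}=\sup_{p\in S}\om(p)^{-\tau}\abs{w}_{C^{m,1/2}(B_{p})},\qquad\text{and we fix}\quad\de=\frac74.
\]

We need two finite dimensional families. For $i\in\cI$, let $f_{i}$ be the $G$-invariant function on $S$ which equals $\chi z_{i}$ on $S_{0}$, where $\chi=1-\psi(\om)$. For $\la\in\bbR^{\cI}$ we write $\la\cdot f=\sum_{i}\la_{i}f_{i}$. Secondly, let $\cT$ be the space of $G$-equivariant vector fields $\Xi$ along $S$ which vanish outside the necks and have the form
\[
\Xi=\psi(\om)\xi_{P},\qquad \xi_{P}\perp P\text{ constant},
\]
on the neck at $P$. These fields slide the necks along the walls. Equivariance forces $\xi_{P}$ to be fixed by the stabiliser of $P$ in $G_{0}$, so $\dim\cT=2k-1$.

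Let $\cX$ be the space of all
\[
v=(w,\Xi,\mu,\la)\in C^{2,1/2}(S)\times\cT\times\bbR\times\bbR^{\cI},
\]
where $w$ is $G$-invariant and the following conditions hold:
\begin{gather}
\label{norm-1}\text{on each waist, $w$ is orthogonal to the spherical harmonics of degree $\leq 1$,}\\
\label{norm-2}\int_{S_{0}}(w+\ip{\Xi}{\nu})f_{1}=0.
\end{gather}
Its norm is
\[
\|v\|=\|w\|_{2,\de}+\max_{P}\abs{\xi_{P}}+\abs{\mu}+\abs{\la}.
\]
Let $\cY$ be the space of $G$-invariant functions in $C^{0,1/2}(S)$, with the norm $\|\cdot\|_{0,\de-2}$. For small $v\in\cX$ we consider the equivariant immersion
\[
F_{v}(p)=p+w(p)\nu(p)+\Xi(p),
\]
with Euclidean normal $\nu_{v}$ and Euclidean mean curvature $H_{v}$. Our aim in this section is to solve
\begin{equation}\label{equation}
\hat H_{v}=n+\mu+\la\cdot f,
\end{equation}
where $\hat H_{v}=e^{-\hat\phi}(H_{v}+n\ip{D\hat\phi}{\nu_{v}})$ is the mean curvature of $F_{v}$ with respect to $\hat g$.

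\subsection*{The linearised problem}
The derivative of $\cF_{0}(v)=H_{v}-n-\mu-\la\cdot f$ at $v=0$ is
\[
\cL v=-L(w+\ip{\Xi}{\nu})+\ip{\Xi}{\n H_{S}}-\mu-\la\cdot f.
\]
On $\{\om\leq\frac14\}$ the field $\Xi$ is locally constant and $H_{S}=n$, so the terms containing $\Xi$ vanish there. Their norm in $\cY$ is therefore at most $C\max\abs{\xi_{P}}$.

\begin{prop}\label{linear}
There exist $\ep_{0}>0$, $N_{0}$ and $C$, such that for all $N\geq N_{0}$ and all $\ep_{1},\dots,\ep_{k}\in(0,\ep_{0}]$ the map $\cL\colon\cX\to\cY$ is an isomorphism, with
\begin{equation}\label{apriori}
\|v\|\leq C\|\cL v\|_{0,\de-2}.
\end{equation}
\end{prop}

\begin{proof}
The operator $L$ has index zero on $G$-invariant functions. The variables $(\Xi,\mu,\la)$ add $\dim\cT+1+k$ dimensions. For invariant functions, \eqref{norm-1} consists of $k$ conditions in degree zero and $\dim\cT$ conditions in degree one. These conditions and \eqref{norm-2} are linearly independent. Hence $\cL$ has index zero, and it suffices to prove \eqref{apriori}.

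If this fails, then there are $N_{j}\to\infty$, neck sizes tending to zero and $v_{j}=(w_{j},\Xi_{j},\mu_{j},\la_{j})$ with $\|v_{j}\|=1$ and $\|\cL v_{j}\|_{0,\de-2}\to 0$. We pass to subsequences without further notice.

\emph{Step 1: The limit on the sphere.} The points of $\cP$ converge to $\pm e_{2}$ and, if $k=2$, to $-e_{3}$. Away from these limit points, which we again call $P$, the hypersurfaces $S_{0}$ converge smoothly to $\bbS^{n}$ and the functions $w_{j}$ converge in $C^{2}_{\mathrm{loc}}$ to a function $w$ with $\abs{w}\leq\om^{\de}$. Let $(\Xi,\mu,\la)$ be the limit of the other variables. Then $u=w+\ip{\Xi}{z}$ is bounded and $G_{0}$-invariant, and by \eqref{error} it solves
\[
(\De+n)u=-\mu-\la\cdot f
\]
away from the points $P$. Since $n\geq 2$, the singularities are removable. We test with $z_{i}$, $i\in\cI$. The matrix
\begin{equation}\label{Gram}
\Big(\int_{\bbS^{n}}\chi z_{i}z_{l}\Big)_{i,l\in\cI}
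\end{equation}
is positive definite, so $\la=0$. Consequently
\[
u=-\frac{\mu}{n}+\sum_{i\in\cI}u_{i}z_{i}
\]
with constants $u_{i}$. At each $P$ we have $u(P)=w(P)+\ip{\xi_{P}}{P}=0$. The choice $P=e_{2}$ gives $\mu=0$, and if $k=2$, the choice $P=-e_{3}$ gives $u_{3}=0$. Now \eqref{norm-2} implies $u_{1}=0$. Thus $u=0$, and $w=-\ip{\xi_{P}}{z}$ near $P$. As $\abs{w}\leq\om^{\de}$ and $\de>1$, we get $\xi_{P}=0$ for all $P$, and so $w=0$.

\emph{Step 2: The limits on the necks.} By Step 1, $(\Xi_{j},\mu_{j},\la_{j})\to 0$. Hence $\|w_{j}\|_{2,\de}\to 1$ and $\|Lw_{j}\|_{0,\de-2}\to 0$. The Schauder estimates on the balls $B_{p}$ give
\[
\|w_{j}\|_{2,\de}\leq C\Big(\sup_{S}\om^{-\de}\abs{w_{j}}+\|Lw_{j}\|_{0,\de-2}\Big).
\]
So there are points $p_{j}\in S_{0}$ with $\abs{w_{j}(p_{j})}\geq C^{-1}d_{j}^{\de}$, where $d_{j}=\om(p_{j})$. By Step 1 we have $d_{j}\to 0$, and we may assume that all $p_{j}$ lie in the neck at the same $P\in\cP$.

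Suppose that $d_{j}/\ep_{P}$ is bounded. We dilate by $\ep_{P}^{-1}$ about $P$ and use Lemma~\ref{neck}(d). The functions $\ep_{P}^{-\de}w_{j}$ converge to a non-zero Jacobi field on the catenoid, which is bounded by $\om^{\de}$. It is even, because the reflection in the wall belongs to $G$, and it satisfies \eqref{norm-1}. This contradicts Lemma~\ref{catenoid}.

Suppose that $d_{j}/\ep_{P}\to\infty$. We dilate by $d_{j}^{-1}$. Then $d_{j}^{-\de}w_{j}$ converges to a non-zero harmonic function on $\bbR^{n}\setminus\{0\}$, which is bounded by $\abs{y}^{\de}$ at each point $y$. It extends harmonically to $\bbR^{n}$. It is affine since $\de<2$, and then it vanishes since $\de>1$. This contradiction completes the proof.
\end{proof}

\subsection*{The nonlinear problem}

\begin{prop}\label{nonlinear}
There exist $\ep_{0}>0$, $N_{0}$ and $C$, such that for all $r_{0}\in J$, $N\geq N_{0}$ and $\ep_{1},\dots,\ep_{k}\in(0,\ep_{0}]$, equation \eqref{equation} has a solution $v\in\cX$ with
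\[
\|v\|\leq C(\rho+\ep\abs{\log\ep}).
\]
For fixed $N$, the solution depends continuously on $(r_{0},\ep_{1},\dots,\ep_{k})$.
\end{prop}

\begin{proof}
Equation \eqref{equation} is equivalent to $\cF_{0}(v)+\cF_{1}(v)=0$, where
\[
\cF_{1}(v)=n\ip{D\hat\phi\circ F_{v}}{\nu_{v}}+(1-e^{\hat\phi\circ F_{v}})(n+\mu+\la\cdot f).
\]
We claim that on a ball of fixed small radius in $\cX$, these maps into $\cY$ satisfy
\begin{equation}\label{bounds}
\|D^{2}\cF_{0}\|\leq C,\qquad \|\cF_{1}\|+\|D\cF_{1}\|\leq C\rho.
\end{equation}
Consider a ball $B_{p}$ and put $d=\om(p)$. If $d\geq 1/8$, then the geometry is uniformly bounded and the first estimate is clear. Otherwise $\Xi$ is constant on $B_{p}$ and does not affect $H_{v}$ or $\nu_{v}$. After dilation by $d^{-1}$, the immersion is a translate of the normal graph of $w/d$ over a hypersurface of bounded geometry, and
\[
\abs{w/d}_{C^{2,1/2}(B_{p})}\leq d^{\de-1}\|v\|.
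\]
Therefore $\nu_{v}$ and $d\cdot H_{v}$ are smooth functions of $w/d$ with uniformly bounded derivatives, taking values in $C^{0,1/2}(B_{p})$. The second derivative of $H_{v}$ with respect to $v$ is thus bounded by $Cd^{-1}d^{2\de-2}\leq Cd^{\de-2}$. This is the first estimate.

Within distance $1$ of $S$ we have $\abs{\abs{x}-1}\leq C\rho$. By \eqref{phi}, the function $\hat\phi$ and all its derivatives are $O(\rho)$ there. Together with the bounds for $\nu_{v}$, this gives the second estimate in the norm $\|\cdot\|_{0,0}$, which dominates $\|\cdot\|_{0,\de-2}$.

By \eqref{error}, \eqref{bounds} and Proposition~\ref{linear}, the map
\[
v\mapsto v-\cL^{-1}(\cF_{0}(v)+\cF_{1}(v))
\]
is a contraction of a ball of fixed small radius, once $\ep_{0}$ is small and $N_{0}$ is large. Its fixed point satisfies the asserted bound. It is the only solution in this ball, and the linearisation at it is invertible. For fixed $N$, the hypersurfaces $S$ form a smooth family, which we may identify by equivariant diffeomorphisms. The equation and the constraints \eqref{norm-1}, \eqref{norm-2} then depend smoothly on the parameters, and continuity follows from the implicit function theorem.
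\end{proof}

We now specify the orders of the neck sizes. With
\begin{equation}\label{tstar}
t_{*}=t_{*}(r_{0})=\frac{\abs{\bbS^{n}}}{4(n+1)(n+3)\abs{\bbS^{n-1}}}\,\frac{\vt^{3}R'}{\vt'}(r_{0})>0
\end{equation}
and parameters $t_{1},t_{2}\in[\frac12,2]$ we put
\begin{equation}\label{sizes}
\ep_{1}^{n-1}=t_{1}t_{*}\rho^{2},\qquad \ep_{2}^{n-1}=2t_{2}\rho^{2}\ep_{1}^{n-1}.
\end{equation}
Everything involving $t_{2}$ or $\ep_{2}$ is to be ignored if $k=1$. The positivity of $t_{*}$ is the place where we use $R'>0$. In what follows, $v$ is the solution from Proposition~\ref{nonlinear}, and Landau symbols refer to $N\to\infty$, uniformly in $r_{0}$, $t_{1}$ and $t_{2}$. Since $\ep_{1}$ is of order $\rho^{2/(n-1)}$ and $\ep_{2}$ is of order $\rho^{4/(n-1)}$, we have
\begin{equation}\label{small}
\|v\|\leq C\rho^{\frac{1}{n-1}}=o(\ep_{P}^{1/8})\quad\text{for all }P\in\cP.
\end{equation}

\begin{lemma}\label{embedded}
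For large $N$ the map $F_{v}$ is an embedding. The hypersurface $M_{0}=F_{v}(S_{0})$ lies in $\bar\cC$. It meets $\del\cC$ precisely in the images of the waists, and it does so orthogonally.
\end{lemma}

\begin{proof}
Outside the necks, $F_{v}$ is $C^{1}$-close to the inclusion of the sphere. On the neck at $P$, the field $\Xi$ is parallel to the corresponding wall. By \eqref{small} and Young's inequality,
\[
\abs{w}=o(\ep_{P}^{1/8}\om^{7/4})=o(\ep_{P}+\om^{2}).
\]
In view of Lemma~\ref{neck}(a), the image of $\{\om\geq 2\ep_{P}\}$ in this neck lies in the open chamber.

On the two-sided neighbourhood $\{\om\leq 2\ep_{P}\}$ of the waist, dilate $F_{v}-\xi_{P}$ by $\ep_{P}^{-1}$. The result converges in $C^{2}$ to the inclusion of a compact piece of the catenoid. Thus the signed distance to the wall is strictly monotone along the profile curves. By equivariance it vanishes on the waist, and the derivative of $F_{v}$ across the waist is perpendicular to the wall. This proves the statements about $M_{0}$.

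It remains to show that $F_{v}$ is injective on $S_{0}$. Otherwise there are pairs of distinct points $p_{j},q_{j}\in S_{0}$ with the same image, along a sequence $N_{j}\to\infty$. Away from the points $P$, the maps converge in $C^{1}$ to the inclusion of the sphere. So both sequences approach the same $P$. Near this point $F_{v}(p)=\xi_{P}+p+w\nu$, whence
\[
\abs{p_{j}-q_{j}}=o(\om(p_{j})+\om(q_{j})).
\]
We dilate by $\om(p_{j})^{-1}$. By Lemma~\ref{neck}(d), $S_{0}$ converges with multiplicity one to a half catenoid or a punctured hyperplane, and $F_{v}-\xi_{P}$ converges in $C^{1}_{\mathrm{loc}}$ to the inclusion. This contradicts $p_{j}\neq q_{j}$.
\end{proof}

Let $K_{P}$ be the disc in the wall at $P$ which is bounded by the image of the waist. Let $\Om_{0}\subset\cC$ be the domain bounded by $M_{0}$ and these discs. The proof of Lemma~\ref{embedded} shows that
\begin{equation}\label{discs}
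\abs{\del K_{P}}=(1+o(1))\abs{\bbS^{n-1}}\ep_{P}^{n-1},\qquad \abs{K_{P}}=O(\ep_{P}^{n}),\qquad z=P+o(1)\ \text{ on }K_{P}.
\end{equation}
The part of $M_{0}$ corresponding to $\{\om\leq d\}$ has area at most $Cd^{n}$. Hence the area measure of $M_{0}$ converges to that of the unit sphere, and $\Om_{0}$ converges in measure to the unit ball $B$. As $\hat\phi=O(\rho)$, all these statements hold for the Euclidean metric as well as for $\hat g$.

\section{Balancing and failure of Alexandroff's theorem}\label{balancing}

\subsection*{A flux identity}
It remains to choose the parameters such that $\la=0$. In this subsection all integrals are taken with respect to $\hat g$. Let $Z$ be a conformal Killing field near $\bar\Om_{0}$, with $L_{Z}\hat g=2W\hat g$. Let $\hat\nu$ be the $\hat g$-unit normal of $M_{0}$, and put $\hat P=e^{-\hat\phi}P$. By Lemma~\ref{embedded}, $\hat P$ is both the outward conormal of $M_{0}$ along $\del K_{P}$ and the outward normal of $\Om_{0}$ along $K_{P}$. The divergence theorem on $M_{0}$ and on $\Om_{0}$ gives
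\begin{align*}
n\int_{M_{0}}W&=\int_{M_{0}}\hat H_{v}\,\hat g(Z,\hat\nu)+\sum_{P\in\cP}\int_{\del K_{P}}\hat g(Z,\hat P),\\
(n+1)\int_{\Om_{0}}W&=\int_{M_{0}}\hat g(Z,\hat\nu)+\sum_{P\in\cP}\int_{K_{P}}\hat g(Z,\hat P).
\end{align*}
Inserting \eqref{equation}, we obtain
\begin{equation}\label{flux}
\begin{aligned}
\mathcal{B}(Z):=\int_{M_{0}}(\la\cdot f)\,\hat g(Z,\hat\nu)&=n\int_{M_{0}}W-(n+1)(n+\mu)\int_{\Om_{0}}W\\
&\quad-\sum_{P\in\cP}\Big(\int_{\del K_{P}}\hat g(Z,\hat P)-(n+\mu)\int_{K_{P}}\hat g(Z,\hat P)\Big).
\end{aligned}
\end{equation}
We apply this to the vector fields whose components in the coordinates $z$ are
\[
Z_{1}(z)=Y(x),\qquad Z_{3}(z)=x_{1}e_{3}-x_{3}e_{1},\qquad x=c+\rho z,
\]
where $Y$ is taken from Lemma~\ref{Killing}.

\begin{lemma}\label{forces}
With the choice \eqref{sizes} there holds
\begin{align}
\label{force-1}\rho^{-3}\mathcal{B}(Z_{1})&=2\abs{\bbS^{n-1}}\vt'(r_{0})\,t_{*}\,(t_{1}-1)+o(1),\\
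\label{force-3}\rho^{-4}\mathcal{B}(Z_{3})&=2\abs{\bbS^{n-1}}\,t_{1}t_{*}\,(t_{2}-1)+o(1)\qquad\text{if }k=2.
\end{align}
If $N$ is large and $\mathcal{B}(Z_{i})=0$ for all $i\in\cI$, then $\la=0$.
\end{lemma}

\begin{proof}
The field $Z_{1}$ is $\rho$ times the push-forward of $Y$. Thus by Lemma~\ref{Killing}
\[
W=\rho\,U(c+\rho z)=\rho^{3}q(z)+O(\rho^{4}),\qquad q(z)=\tfrac12D^{2}U(c)(z,z).
\]
For a quadratic form $q$ we have
\[
\int_{\bbS^{n}}q=\frac{\abs{\bbS^{n}}}{n+1}\operatorname{tr}q,\qquad \int_{B}q=\frac{1}{n+3}\int_{\bbS^{n}}q.
\]
Since $\mu=o(1)$, the first two terms on the right hand side of \eqref{flux}, divided by $\rho^{3}$, add up to
\[
\frac{2n\abs{\bbS^{n}}}{(n+1)(n+3)}\operatorname{tr}q+o(1)=-\frac{\abs{\bbS^{n}}\,\vt(r_{0})^{3}R'(r_{0})}{2(n+1)(n+3)}+o(1).
\]
By \eqref{tstar}, this equals $-2\abs{\bbS^{n-1}}\vt'(r_{0})t_{*}+o(1)$. On $K_{P}$ we have $\ip{z}{P}=1$, and \eqref{centre} gives
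\[
\ip{Z_{1}}{P}=-\rho+(1-\vt'(r_{0}))\rho+O(\rho^{2})=-\vt'(r_{0})\rho+O(\rho^{2}).
\]
By \eqref{discs} and \eqref{sizes}, the walls at $P_{+}$ and $P_{-}$ together contribute
\[
(2+o(1))\abs{\bbS^{n-1}}\vt'(r_{0})\,t_{1}t_{*}\rho^{3}
\]
to \eqref{flux}, while the wall at $P_{0}$ contributes $O(\rho^{5})$. This proves \eqref{force-1}.

Let $k=2$. The field $Z_{3}$ is a Killing field, so $W=0$. We have $c_{3}=\rho$ by \eqref{centre}, and $z_{3}=o(1)$ on $K_{P_{\pm}}$ by \eqref{discs}. Hence
\begin{align*}
\ip{Z_{3}}{P_{\pm}}&=x_{3}\sin\beta=(1+o(1))\rho^{2}&&\text{on }K_{P_{\pm}},\\
\ip{Z_{3}}{P_{0}}&=-x_{1}=-1+o(1)&&\text{on }K_{P_{0}}.
\end{align*}
Therefore
\[
\mathcal{B}(Z_{3})=\abs{\bbS^{n-1}}\big((1+o(1))\ep_{2}^{n-1}-(2+o(1))\rho^{2}\ep_{1}^{n-1}\big),
\]
which is \eqref{force-3}.

Finally, $Z_{i}\to e_{i}$ uniformly on $M_{0}$. So the matrix of the linear map $\la\mapsto(\mathcal{B}(Z_{i}))_{i\in\cI}$, defined by the integral on the left of \eqref{flux}, converges to the invertible matrix \eqref{Gram}.
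\end{proof}

\subsection*{Proof of Theorem~\ref{main:exist}}
Fix numbers
\[
\frac{\pi}{n}\vt(r_{-})<a_{0}<a_{1}<a_{2}<\frac{\pi}{n}\vt(r_{+}).
\]
Let $H$ be large. If $\gamma=1$, take $k=1$ and any integer $N\in[a_{0}H,a_{2}H]$. If $\gamma\in[a_{1}H,a_{2}H]$, take $k=2$ and $N=\gamma-1$, which also lies in $[a_{0}H,a_{2}H]$. On the box $J\times[\frac12,2]^{k}$ we consider the map
\[
(r_{0},t_{1},t_{2})\mapsto\Big(\vt(r_{0})-\frac{n+\mu}{\rho H},\ \mathcal{B}(Z_{1}),\ \mathcal{B}(Z_{3})\Big),
\]
where the last variable and the last component are omitted if $k=1$. It is continuous by Proposition~\ref{nonlinear}. Since
\[
\frac{n+\mu}{\rho H}=\frac{nN}{\pi H}+o(1),
\]
the first component is negative on $\{r_{0}=r_{-}\}$ and positive on $\{r_{0}=r_{+}\}$. By Lemma~\ref{forces}, the component belonging to $t_{i}$ is negative on $\{t_{i}=\frac12\}$ and positive on $\{t_{i}=2\}$. The Poincar\'e-Miranda theorem, i.e.\ the intermediate value theorem on a box \cite{Kulpa}, yields a zero of this map.

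For these parameters $\la=0$ by Lemma~\ref{forces}. Thus $M=F_{v}(S)$ has constant mean curvature $n+\mu$ with respect to $\hat g$. With respect to $\bar g$ its mean curvature is
\[
\frac{n+\mu}{\rho\,\vt(r_{0})}=H.
\]
It is smooth by elliptic regularity. By Lemma~\ref{embedded} it is embedded and diffeomorphic to $S$, so it has genus $\gamma$. It bounds the union of the images of $\bar\Om_{0}$ under $G$. This set lies within distance $C\rho\leq C/H$ of the circle $\{\abs{x}=1,\ x_{3}=0,\ x''=0\}$. Near the waist at $P_{+}$, the dilation of $M$ by $\ep_{1}^{-1}$ converges in $C^{2}$ to the catenoid. Hence $\max_{M}\abs{\mathring A}\geq H/(C\ep_{1})$ with respect to $\bar g$. The proof is complete.

\subsection*{Proof of Theorem~\ref{main:equiv}}
The implications from (i) to (ii) and (iii) are the results of Brendle recalled in the introduction. The interior of $\bar M$ is conformally equivalent to a domain in $\bbR^{n+1}$, and umbilicity is conformally invariant. So (iii) implies (iv), which implies (v).

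Suppose that (i) fails. Then $R'>0$ on some interval $J\subset(0,\bar r)$, and Theorem~\ref{main:exist} applies due to \eqref{H2}. It provides CMC hypersurfaces of arbitrarily large genus, so (v) fails.

It remains to disprove (ii). Let $M=\del\Om$ be one of these hypersurfaces, with $H$ large. The divergence theorem for $X=\vt\del_{r}$ on $M$ and on $\Om$ gives
\[
\int_{M}\frac{nV}{H}=\int_{M}\bar g(X,\nu)=(n+1)\int_{\Om}V,
\]
so equality holds in \eqref{HK}. We vary $M$ with normal speed $\eta\in C^{\infty}(M)$. Mean convexity is preserved for a short time. We use
\[
\dot H=-\De\eta-(\abs{A}^{2}+\Rc(\nu,\nu))\eta,\qquad \De V=\bar\De V-\bar\n^{2}V(\nu,\nu)-HV_{\nu},
\]
where all quantities refer to $\bar g$, and integrate by parts. As $H$ is constant on $M$, the first variation of the difference of the two sides of \eqref{HK} is
\[
\frac{n}{H^{2}}\int_{M}\eta\,\Big(V\abs{\mathring A}^{2}+\big(\bar\De V\,\bar g-\bar\n^{2}V+V\,\Rc\big)(\nu,\nu)\Big).
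\]
The second summand in the bracket is bounded independently of $H$, the function $V$ is bounded below by a positive constant, and $\max_{M}\abs{\mathring A}\to\infty$. So the bracket is positive somewhere. For a suitable $\eta$ the first variation is negative, and nearby domains violate \eqref{HK}. This completes the proof.

\end{document}
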